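\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\aS}{\textup{\textbf{(S)}}}
\newcommand{\aT}{\textup{\textbf{(T)}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Path-space moderate deviations for the Curie-Weiss model of self-organized criticality with general spins}
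\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The dynamical Curie-Weiss model of self-organized criticality (SOC) is a system of Langevin diffusions built on a symmetric single-spin distribution $\rho$. Its critical fluctuations \cite{Gor17} and its path-space moderate deviations \cite{CGK} are known for Gaussian $\rho$. We remove this restriction and find the exact conditions that replace it. Started in local equilibrium, the self-normalized magnetization satisfies a path-space moderate deviation principle on every moderate scale if the Stein kernel of $\rho$ is square integrable. If it is not, the stationary process is frozen on these scales. The magnetization itself satisfies the same principle if and only if an explicit tail condition holds. Square integrability of the Stein kernel also gives the critical fluctuation theorem conjectured by Gorny. The limiting dynamics contains a mobility coefficient which is smaller than one for every non-Gaussian $\rho$.\\

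\noindent \emph{Keywords:} moderate deviations $\cdot$ mean-field interaction $\cdot$ self-organized criticality $\cdot$ critical fluctuations $\cdot$ Stein kernel $\cdot$ Dirichlet forms
\end{abstract}

\section{Introduction}

A large system displays self-organized criticality (SOC), in the sense of Bak, Tang and Wiesenfeld \cite{BTW}, if its own evolution takes it to a critical state. Few models with this property can be analyzed rigorously. One of them is due to Cerf and Gorny \cite{CeGo16}, who replaced the inverse temperature of the generalized Curie-Weiss model \cite{ElNe78} by the inverse of the empirical second moment of the spins. The sum $S_n$ of the $n$ spins then has fluctuations of order $n^{3/4}$ with a quartic limit law. This holds for a wide class of symmetric spin distributions $\rho$. For the self-normalized sum, Gorny and Varadhan \cite{GoVa15} showed that a fifth moment is enough.

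Much less is known about the Langevin dynamics of this model, introduced by Gorny \cite{Gor17}. For Gaussian $\rho$ he proved that $n^{-3/4}S_n(\sqrt n\,t)$ converges to a diffusion with cubic drift. By analogy with a theorem of Dawson \cite{Daw83}, he conjectured the same critical behavior for general $\rho$ \cite[Sect.~3]{Gor17}. Collet, Gorny and Kraaij \cite{CGK} then obtained the path-space moderate deviation principle, using the Hamilton-Jacobi method of \cite{FeKu06} as in \cite{CoKr17,CoKr18}. They also assume that $\rho$ is Gaussian, and leave the general case open. In the Gaussian case $S_n$ and the sum of squares $T_n$ form a two-dimensional Markov process, whereas in general one has to follow the whole empirical measure. General moderate deviation results for weakly interacting diffusions, such as \cite{BuWu17}, concern bounded time intervals and do not reach the critical time scale.

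\smallskip

In this paper we treat general spin distributions with finite variance. The answer depends on the \emph{Stein kernel} $\tau$ of $\rho$. If $\tau\in L^2(\rho)$, the self-normalized magnetization satisfies a moderate deviation principle on all the scales considered in \cite{CGK}, and Gorny's conjecture holds. This condition allows polynomial tails and requires neither convexity nor a spectral gap. If $\tau\notin L^2(\rho)$, the stationary process does not move on these scales. The rate function involves the equilibrium free energy and a mobility $D\le 1$, which cannot be read off the equilibrium fluctuations and equals $1$ only for Gaussian spins.

Our method relies on reversibility. A Hubbard-Stratonovich transformation writes the invariant measure, up to a slowly varying factor, as a mixture of product measures. A transformation of this kind was applied to the static model in \cite{GoVa15}, and such mixtures were used to bound Dirichlet forms in \cite{BaBo19,BBD}. From the mixture we derive a trace inequality and a Hardy-type inequality with asymptotically exact constants. These take the place of the finite-dimensional averaging in \cite{Gor17,CGK}.

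\smallskip

Section~\ref{sec:model} describes the model and states the results, and Section~\ref{sec:proof} proves them. Appendix~\ref{app} collects the standard tools that we use.

\section{Model and main results}\label{sec:model}

\subsection{Notation and definitions}

We follow \cite{DZ} for the notions of large deviation principle (LDP), good rate function, exponential tightness and exponential equivalence. The space $C_\R(\R^+)$ carries the topology of locally uniform convergence, and $\mathcal{AC}$ is the set of locally absolutely continuous curves. We write $\mu(f)=\int f\,\dd\mu$, and $C_c^\infty$ for the smooth functions with compact support.

\begin{definition}
Let $(r_n)$ be a sequence tending to infinity, or the constant sequence $1$.
\begin{itemize}
\item A sequence $\delta_n\ge0$ is \emph{negligible} if $e^{Ar_n}\delta_n\to0$ for every $A>0$.
\item A sequence of random variables $f_n$ \emph{collapses} if $\PR[|f_n|>\eta]$ is negligible for every $\eta>0$.
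\end{itemize}
\end{definition}

Throughout, $r_n=nb_n^{-4}$. We call $(b_n)$ a \emph{moderate scale} if $b_n\uparrow\infty$ and $r_n\uparrow\infty$, as in \cite{CGK}. The \emph{critical scale} is $b_n=n^{1/4}$, for which $r_n=1$.

\subsection{Description of the model and main results}

Let $\varphi\in C^2(\R)$ be even, with $e^{2\varphi}$ integrable and $z\varphi'(z)\le c(1+z^2)$. Let $\rho$ denote both the probability measure proportional to $e^{2\varphi(z)}\dd z$ and its density. We assume that its variance $\sigma^2$ is finite, and write $\mu_4\le\infty$ for its fourth moment. The dynamical Curie-Weiss model of SOC is the solution of
\begin{equation}\label{eq:sde}
\dd X_n^j=\Big[\varphi'(X_n^j)+\frac12\,\frac{S_n}{T_n+1}-\frac{X_n^j}{2}\Big(\frac{S_n}{T_n+1}\Big)^2\Big]\dd t+\dd B_j,\qquad j=1,\dots,n,
\end{equation}
where $S_n=\sum_jX_n^j$, $T_n=\sum_j(X_n^j)^2$ and the $B_j$ are independent Brownian motions. The system is well posed \cite{Gor17}, and it is the reversible Langevin diffusion of the probability measure
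\[
\pi_n(\dd z)\propto\exp\Big(\frac12\,\frac{(z_1+\dots+z_n)^2}{z_1^2+\dots+z_n^2+1}\Big)\rho^{\otimes n}(\dd z).
\]
We study the rescaled magnetization and its self-normalized version,
\[
\xi_n(t)=\frac{b_nS_n(b_n^2t)}{n},\qquad \hat\xi_n(t)=\frac{\sigma^2b_nS_n(b_n^2t)}{T_n(b_n^2t)+1}.
\]

The Stein kernel of $\rho$ is the positive even function
\[
\tau(z)=\frac1{\rho(z)}\int_z^\infty u\rho(u)\,\dd u .
\]
It satisfies $\rho(zg)=\rho(\tau g')$ for Lipschitz $g$. The Gaussian assumption will be replaced by the following conditions:
\begin{itemize}
\item[\aS] $\rho(\tau^2)<\infty$;
\item[\aT] $r_n^{-1}\log\rho(|z|>n/b_n)\to-\infty$.
\end{itemize}
Condition \aS\ is the $H_{-1}$ condition of Kipnis and Varadhan \cite{KiVa86} for the function $z$ and the single-spin diffusion. Taking for $g$ truncations of $z^3$, we see that it implies $\mu_4=3\rho(z^2\tau)\le9\rho(\tau^2)<\infty$. Under \aS\ we define the \emph{mobility}
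\[
D=\frac{\sigma^4}{\rho(\tau^2)} .
\]
Since $\rho(\tau)=\sigma^2$, we have $D\le1$, with equality only if $\tau$ is constant, that is, only if $\rho$ is Gaussian.

If $S_n/(T_n+1)$ is held at a value $h$ in \eqref{eq:sde}, each spin has the invariant distribution
\[
\rho_h(\dd z)\propto e^{hz-h^2z^2/2}\rho(\dd z).
\]

\begin{definition}
On a moderate scale, the system \emph{starts in local equilibrium with rate $I_0$} if its initial law is
\begin{itemize}
\item either $\int\rho_{x/(\sigma^2b_n)}^{\otimes n}\,\vartheta_n(\dd x)$, where $(\vartheta_n)$ satisfies the LDP on $\R$ with speed $r_n$ and good rate function $I_0$;
\item or $\pi_n$, in which case $I_0(x)=\mu_4x^4/(12\sigma^8)$.
\end{itemize}
\end{definition}

The choice $\vartheta_n=\delta_0$ gives independent spins with law $\rho$, the initial condition of \cite{Gor17}.

\begin{theorem}\label{thm:mdp}
Let $(b_n)$ be a moderate scale.
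\begin{enumerate}[(a)]
\item Assume \aS, and let the system start in local equilibrium with rate $I_0$. Then $\hat\xi_n$ satisfies the LDP on $C_\R(\R^+)$ with speed $nb_n^{-4}$ and good rate function
\begin{equation}\label{eq:rate}
I(\gamma)=\begin{cases}I_0(\gamma(0))+\int_0^\infty\mathcal L(\gamma(s),\dot\gamma(s))\,\dd s&\text{if }\gamma\in\mathcal{AC},\\ \infty&\text{otherwise},\end{cases}
\end{equation}
where
\[
\mathcal L(x,v)=\frac1{2D}\Big|v+\frac{D\mu_4}{6\sigma^8}\,x^3\Big|^2 .
\]
\item Assume \aS. The conclusion of (a) holds for $\xi_n$, for every start in local equilibrium, if and only if \aT\ holds.
\item If \aS\ fails and the initial law is $\pi_n$, then $\sup_{t\le t_*}|\hat\xi_n(t)-\hat\xi_n(0)|$ collapses for every $t_*>0$.
\end{enumerate}
\end{theorem}

For Gaussian spins $D=1$ and $\mu_4=3\sigma^4$, so that \eqref{eq:rate} is the rate function of \cite{CGK}. Condition \aS\ holds whenever $\rho$ satisfies a Poincar\'e inequality. For $\rho(z)\propto(1+z^2)^{-(k+1)/2}$ we have $\tau(z)=(1+z^2)/(k-1)$, and \aS\ holds exactly when $k>4$. Condition \aT\ holds on every moderate scale if $\rho$ has some exponential moment. For $b_n=n^\alpha$ it says that $-\log\rho(|z|>u)\gg u^{(1-4\alpha)/(1-\alpha)}$. For sums of independent variables, tail conditions of this type appear in \cite{Led92,EiLo03}, and self-normalization is known to remove them \cite{Sha97}.

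On the critical scale no tail condition is needed.

\begin{theorem}\label{thm:clt}
Assume \aS, and let the initial law be $\rho^{\otimes n}$. Then $(n^{-3/4}S_n(\sqrt n\,t),t\ge0)$ converges in law on $C_\R(\R^+)$ to the solution of
\begin{equation}\label{eq:critical}
\dd X(t)=-\frac{D\mu_4}{6\sigma^8}X^3(t)\,\dd t+\sqrt D\,\dd B(t)
\end{equation}
with $X(0)=0$. If the initial law is $\pi_n$, it converges to the stationary solution of \eqref{eq:critical}.
\end{theorem}

For strongly confined spins the initial law need not have any particular form. Note that $\tau$ is bounded as soon as $\varphi'(z)\le-cz$ for some $c>0$ and all large $z$. This covers the Gaussian case and the quartic double well.

\begin{theorem}\label{thm:init}
Let $(b_n)$ be a moderate scale, and let $\xi_n(0)$ satisfy the LDP with speed $nb_n^{-4}$ and good rate function $I_0$. Suppose that one of the following holds:
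\begin{enumerate}[(i)]
\item $\tau$ is bounded, and the initial law is $f_n\pi_n$ with $\log\pi_n(f_n^2)=o(nb_n^{-2})$;
\item $\rho$ is Gaussian, and $n^{-1}T_n(0)-\sigma^2$ collapses.
\end{enumerate}
Then $\xi_n$ satisfies the LDP on $C_\R(\R^+)$ with speed $nb_n^{-4}$ and good rate function \eqref{eq:rate}.
\end{theorem}

Case (ii) contains the theorem of \cite{CGK}, whose proof uses the stronger hypothesis that $b_n(n^{-1}T_n(0)-\sigma^2)$ is exponentially tight \cite[Sect.~3.3]{CGK}. An assumption on $\xi_n(0)$ alone is not enough, even for Gaussian spins; see Remark~\ref{rem:layer}. Our conditions on the initial law are only sufficient, and we do not address the large deviation scale $b_n=1$. Table~\ref{tab} summarizes the results for $b_n=n^\alpha$.

\begin{table}[ht]
\caption{Path-space fluctuations for general spins, with $b_n=n^\alpha$ and initial laws as in Theorems~\ref{thm:mdp} and~\ref{thm:clt}}\label{tab}
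\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
\textsc{Exponent}&\textsc{Process}&\textsc{Condition}&\textsc{Limit theorem}\\ \hline\hline
$0<\alpha<\frac14$&$\hat\xi_n$&\aS&LDP at speed $n^{1-4\alpha}$ with rate \eqref{eq:rate}\\ \hline
$0<\alpha<\frac14$&$\xi_n$&\aS, \aT&LDP at speed $n^{1-4\alpha}$ with rate \eqref{eq:rate}\\ \hline
$\alpha=\frac14$&$\xi_n$&\aS&convergence in law to \eqref{eq:critical}\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Proof}\label{sec:proof}

We drop the index $n$ where possible and fix a time horizon $t_*>0$. Inequalities are meant for large $n$, and $c,C>0$ denote constants independent of $n$. Unless stated otherwise, the scale is moderate or critical.

The process $Z(t)=(X_n^j(b^2t))_{j\le n}$ has generator $G$, semigroup $P_t$ and Dirichlet form
\[
\cE(f,g)=\frac{b^2}2\,\pi(\nabla f\cdot\nabla g),\qquad f,g\in\cF:=H^1(\pi).
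\]
We put $\cE(g)=\cE(g,g)$ and $\cE_1(g)=\|g\|^2+\cE(g)$, where $\|\cdot\|$ is the norm of $L^2(\pi)$. The law of $Z$ started from $\nu$ is $\PR_\nu$, and $f(t)$ stands for $f(Z(t))$. For $z\in\R^n$ let $S=\sum_jz_j$, $T=\sum_jz_j^2$ and
\[
\av f=\frac1n\sum_jf(z_j),\qquad m=\frac S{T+1},\qquad w=\Big(\frac{T+1}{n\sigma^2}\Big)^{1/2},\qquad Y=bm,\qquad\tY=\frac{b\av z}{\sigma^2}=w^2Y .
\]
Thus $\hat\xi_n=\sigma^2Y$ and $\xi_n=\sigma^2\tY$. Set
\[
\kappa=\frac1{\rho(\tau^2)},\qquad F(y)=\frac{\mu_4y^4}{12},\qquad W=\frac\kappa8\,(F')^2,
\]
with $\kappa=0$ if \aS\ fails. In the variable $y=x/\sigma^2$ the action on $[0,t_*]$ is
\begin{equation}\label{eq:J}
J(\gamma)=\frac1{2\kappa}\int_0^{t_*}\Big(\dot\gamma+\frac\kappa2F'(\gamma)\Big)^2\dd t
=\frac{F(\gamma(t_*))-F(\gamma(0))}2+\int_0^{t_*}\Big(\frac{\dot\gamma^2}{2\kappa}+W(\gamma)\Big)\dd t,
\end{equation}
and $J(\gamma)=\infty$ if $\gamma$ is not absolutely continuous. The second expression is the usual splitting of the action of a reversible process \cite{MPR}. We obtain its terms one at a time.
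\begin{itemize}
\item The free energy $F$ comes from a decomposition of $\pi$ into product measures. See Section~\ref{sec:decomp}.
\item The constant $\kappa$ comes from a trace inequality, which also transfers estimates from the stationary process to local equilibria. See Sections~\ref{sec:trace} and~\ref{sec:tight}.
\item The potential $W$ comes from a Hardy-type inequality, which gives the upper bound. See Section~\ref{sec:upper}.
\item The lower bound follows by moving a mixture of product measures along the prescribed path. See Section~\ref{sec:lower}.
\end{itemize}

\subsection{Decomposition of the invariant measure}\label{sec:decomp}

A \emph{profile} is an odd function $\psi$ with $\psi'\in C_c^\infty(\R)$ and $\rho(z\psi)=\rho(\tau\psi')=1$. We put
\[
Y_\psi=b\av\psi,\qquad\kappa_\psi=\rho(\psi'^2).
\]
By duality in $L^2(\rho)$ we have $\inf_\psi\kappa_\psi=\kappa$. Under \aS, moreover, $\rho((\psi'-\kappa\tau)^2)=\kappa_\psi-\kappa$. Direct differentiation, using $\sum_j(1-2mz_j)^2=n-4m^2$, gives
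\begin{equation}\label{eq:grad}
b^2|\nabla Y_\psi|^2=\frac{\av{\psi'^2}}r,\qquad b^2|\nabla Y|^2\le\frac1{r\sigma^4w^4},\qquad b^2|\nabla\tY|^2=\frac1{r\sigma^4},\qquad|\nabla w|^2\le\frac1{n\sigma^2}.
\end{equation}

Given a profile, define probability measures
\[
\rho_{h,a}(\dd z)=e^{hz-h^2z^2/2+a\psi(z)-\Lambda(h,a)}\rho(\dd z),\qquad\Lambda(h):=\Lambda(h,0).
\]
They satisfy $\rho_{h,a}\le C\rho$ for $|h|,|a|\le1$. Hoeffding's inequality, applied to a truncation of $z^2$, gives $h_0\in(0,1)$ such that
\begin{equation}\label{eq:wsmall}
\rho_{h,a}^{\otimes n}(w<1/2)\le e^{-cn}\qquad\text{for }|h|,|a|\le h_0 .
\end{equation}
We always have $w^{-2}\le n\sigma^2$ and $|m|\le1/(\sigma w)$. The law of large numbers therefore shows that, as $n\to\infty$ and $(h,a)\to0$,
\begin{equation}\label{eq:lln}
w\to1\text{ in }L^1(\rho_{h,a}^{\otimes n}),\qquad 1/w\to1\text{ and }m\to0\text{ in }L^p(\rho_{h,a}^{\otimes n})\text{ for all }p<\infty .
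\end{equation}

By symmetry, $e^{\Lambda(h)}=\int\Gamma(hz)\rho(\dd z)$ with $\Gamma(u)=e^{-u^2/2}\cosh u$. The function $\Gamma$ is even and decreasing on $\R^+$, with $\Gamma'(u)\sim-u^3/3$ at $0$ and $|\Gamma'(u)|\le C|u|^3$. Hence $\rho_h(z^2)\le\sigma^2$ for all $h$, the function $\Lambda$ is even and decreasing on $\R^+$, and
\begin{equation}\label{eq:Lambda}
\Lambda'(h)\le-ch^3\ \text{ on }[0,1],\qquad\Lambda'(h)=-F'(h)+o(h^3)\ \text{ as $h\to0$, if }\mu_4<\infty .
\end{equation}

From now on the variables $y$ and $h$ are related by $y=bh$, and $\nu_y:=\rho_h^{\otimes n}$. Let $\hat\pi$ be the law of $(y,z)$ when $z$ has law $\pi$ and, given $z$, the variable $h$ is Gaussian with mean $m$ and variance $1/(T+1)$. Expanding the square, we find
\begin{equation}\label{eq:HS}
\hat\pi(\dd y,\dd z)=p_n(y)\,w(z)\,\dd y\,\nu_y(\dd z),\qquad p_n(y)\propto e^{n\Lambda(h)-h^2/2}.
\end{equation}
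We have $\nu_y(w^2)\le2$ for all $y$. For $|y|\le h_0b$ we also have $\nu_y(w)\ge1/4$, so that $\int_{|y|\le h_0b}p_n\le4$. By Cauchy-Schwarz, for every event $E$ and $R\le h_0b$,
\begin{equation}\label{eq:transfer}
\hat\pi(E\cap\{|y|\le R\})\le C\sup_{|y|\le R}\nu_y\big(\{z:(y,z)\in E\}\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:static}
\begin{enumerate}[(a)]
\item We have $\hat\pi(|y|>R)\le Ce^{-crR^4}$ for $2\le R\le b$, and $\pi(w<1/2)\le Ce^{-cn}$.
\item Let $\mu_4<\infty$. Then, locally uniformly, $r^{-1}\log p_n\to-F$ on a moderate scale, and $p_n\to p:=e^{-F}/\int e^{-F}$ on the critical scale.
\item For every profile, $Y-y$, $Y_\psi-y$ and $\av{\psi'^2}-\kappa_\psi$ collapse under $\hat\pi$. The last two also collapse under $\nu_y$, locally uniformly in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p_n$ is even and decreasing on $\R^+$, so $p_n(1)\le2$. By \eqref{eq:Lambda}, $p_n(y)\le2e^{-cry^4}$ for $2\le y\le b$, and $p_n(y)\le Ce^{-cn-h^2/2}$ for $y>b$. Integration gives the first bound in (a). The second follows from the first, \eqref{eq:wsmall} and \eqref{eq:transfer}, with $R=h_0b$.

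For (b), note that $\log(p_n(y)/p_n(0))=-r(F(y)+o(1))$ locally uniformly by \eqref{eq:Lambda}. The asymptotics of $p_n(0)$ then follow from $\int p_n(y)\nu_y(w)\dd y=1$, (a) and \eqref{eq:lln}.

For (c), the conditional law of $h$ gives
\begin{equation}\label{eq:Yy}
\hat\pi(|Y-y|>\eta)\le\pi(w<1/2)+2e^{-c\eta^2n/b^2}.
\end{equation}
Since $e^{-u^2/2}|\sinh u|\le|u|$, dominated convergence shows that
\begin{equation}\label{eq:odd}
b\,\rho_{y/b}(f)\to y\,\rho(zf)\quad\text{locally uniformly, for odd $f$ with }|f(z)|\le C|z| .
\end{equation}
Hence $\nu_y(Y_\psi)\to y$, and clearly $\rho_h(\psi'^2)\to\kappa_\psi$. By Hoeffding's inequality, a deviation of $Y_\psi$ or $\av{\psi'^2}$ by $\eta$ has $\nu_y$-probability at most $2e^{-cn/b^2}$. This is negligible, because $n/b^2=rb^2$. We pass to $\hat\pi$ by (a) and \eqref{eq:transfer}.
\end{proof}

The next lemma is the only place where \aT\ is used.

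\begin{lemma}\label{lem:tail}
Let $\mu_4<\infty$. If the scale is critical, or if it is moderate and \aT\ holds, then $\tY-y$ collapses under $\hat\pi$.
\end{lemma}

\begin{proof}
As before, it suffices to work under $\nu_y$ with $y$ bounded. The variable $b\av{z\one_{|z|\le b}}$ has mean $\sigma^2y+o(1)$, as in \eqref{eq:odd}. By Bernstein's inequality it deviates from its mean by $\eta$ with probability at most $2e^{-cn/b^2}$. It remains to show that $b\av{|z|\one_{|z|>b}}$ collapses. Its mean tends to $0$, which settles the critical scale.

Consider a moderate scale. Since $\rho(|z|>n/b)\le Cn^{-3}$, the probability that some $|z_j|$ exceeds $n/b$ is at most $C\rho(|z|>n/b)^{1/2}$. This is negligible by \aT. We are left with $z^*:=|z|\one_{b<|z|\le n/b}$.

The sequence $u_k=k/b_k=k^{3/4}r_k^{1/4}$ increases to infinity, and $u_{k+1}\le2u_k$. Fix $A>0$ and put $\lambda=Ab_n^{-3}$. By \aT, there is $k_0$ such that $\rho(|z|>u_k)\le\exp(-8Au_kb_k^{-3})$ for $k\ge k_0$. As $b_k$ increases, it follows that $\rho(|z|>u)\le e^{-4\lambda u}$ for $u_{k_0}\le u\le n/b$. Hence $\rho(e^{2\lambda z^*})\le C$, and by Cauchy-Schwarz
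\[
\rho_h(e^{\lambda z^*}-1)\le C\lambda\,\rho(z^*e^{\lambda z^*})\le C\lambda\,\rho(z^2\one_{|z|>b})^{1/2}=o(b^{-4}).
\]
Chernoff's bound gives $\nu_y(b\av{z^*}>\eta)\le e^{-A\eta r+o(r)}$, and $A$ is arbitrary.
\end{proof}

\subsection{Stein kernels and a trace inequality}\label{sec:trace}

\paragraph{Heuristics on the mobility.} In order to move along the curve $h\mapsto\rho_h$ at unit speed near $h=0$, a spin at $z$ must travel with velocity $\tau(z)$. The kinetic cost of moving $y$ is therefore $\frac12\rho(\tau^2)\dot y^2$, which is the term $\dot\gamma^2/(2\kappa)$ in \eqref{eq:J}.

\paragraph{Tilted kernels.} For a function $f$ put
\[
\tau_{h,a}[f](z)=\frac1{\rho_{h,a}(z)}\int_z^\infty\big(f-\rho_{h,a}(f)\big)\dd\rho_{h,a},
\]
so that $\Cov_{\rho_{h,a}}(f,g)=\rho_{h,a}(\tau_{h,a}[f]\,g')$ for compactly supported Lipschitz $g$. We write $\tau_{h,a}=\tau_{h,a}[z-hz^2]$, $\tau_h=\tau_{h,0}$ and $\tilde\tau_{h,a}=\tau_{h,a}[\psi]$. For $g\in C_c^\infty(\R^n)$ we then have
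\begin{equation}\label{eq:deriv}
\partial_h\,\rho_{h,a}^{\otimes n}(g)=\rho_{h,a}^{\otimes n}\Big(\sum_j\tau_{h,a}(z_j)\partial_jg\Big),\qquad
\partial_a\,\rho_{h,a}^{\otimes n}(g)=\rho_{h,a}^{\otimes n}\Big(\sum_j\tilde\tau_{h,a}(z_j)\partial_jg\Big).
\end{equation}

\begin{lemma}\label{lem:stein}
Assume \aS. As $(h,a)\to0$, we have $\rho_{h,a}((\tau_{h,a}-\tau)^2)\to0$, $\rho_{h,a}(\tau_{h,a}^2)\to1/\kappa$ and $\rho_{h,a}(\tilde\tau_{h,a}^2)=O(1)$.
\end{lemma}

\begin{proof}
Let $\Xi(v)=e^{v-v^2/2}$. For $u\ge z\ge0$ we have $\Xi(hu)\le e^{1/2}\,\Xi(hz)$, and $(1+|v|)\Xi(v)^{1/2}$ is bounded. Thus
\[
(1+u+|h|u^2)\,\Xi(hu)\le C(1+u)\,\Xi(hz)^{1/2}.
\]
Also $\int_z^\infty(1+u)\rho(u)\dd u\le C\tau(z)\rho(z)$. Therefore $(\tau_{h,a}^2+\tilde\tau_{h,a}^2)\rho_{h,a}\le C\tau^2\rho$ on $\R^+$ for $|h|,|a|\le1$. Integrating from $-\infty$ gives the same bound on $\R^-$. Since $\tau_{h,a}\to\tau$ and $\rho_{h,a}\to\rho$ pointwise, dominated convergence applies.
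\end{proof}

For fixed $n$, the density of $\nu_y$ with respect to $\pi$ is bounded, locally uniformly in $y$. Hence $\bar g(y):=\nu_y(g)$ is defined for $g\in\cF$. By \eqref{eq:deriv}, Lemma~\ref{lem:stein} and the density of $C_c^\infty(\R^n)$ in $\cF$, on any fixed bounded interval $\bar g$ belongs to $H^1$ and
\begin{equation}\label{eq:crude}
\bar g'(y)^2\le Cr\,b^2\nu_y(|\nabla g|^2).
\end{equation}

\begin{proposition}\label{prop:trace}
Assume \aS. For every $R>0$, uniformly in $g\in\cF$,
\begin{equation}\label{eq:trace}
\int_{-R}^R\Big(\bar g^2+\frac\kappa{2r}\,\bar g'^2\Big)p_n\,\dd y\le(1+o(1))\,\cE_1(g).
\end{equation}
Moreover $|\nu_y(g)|\le K_n(y)\,\cE_1(g)^{1/2}$, where, locally uniformly in $y$, $K_n(y)=e^{r(F(y)/2+o(1))}$ on a moderate scale and $K_n(y)=O(1)$ on the critical scale.
\end{proposition}

\begin{proof}
We may take $g\in C_c^\infty(\R^n)$. By \eqref{eq:deriv} and Cauchy-Schwarz,
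\[
\bar g^2\le\nu_y(1/w)\,\nu_y(wg^2),\qquad\bar g'^2\le r\,\nu_y\big(\tau_h(z_1)^2/w\big)\,b^2\nu_y(w|\nabla g|^2).
\]
Setting $z_1=0$ in $w$ decreases $w$ and makes it independent of $z_1$. So $\nu_y(\tau_h(z_1)^2/w)\le1/\kappa+o(1)$, by \eqref{eq:lln} and Lemma~\ref{lem:stein}. Integrating against $p_n$ and using \eqref{eq:HS}, we get \eqref{eq:trace}. The last statement follows from \eqref{eq:trace}, Lemma~\ref{lem:static}(b) and the inequality
\[
\bar g(y)^2\le\frac2\delta\int_y^{y+\delta}\bar g^2+2\delta\int_y^{y+\delta}\bar g'^2,\qquad\delta=r^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Exponential tightness}\label{sec:tight}

Lemma~\ref{lem:LZ} and \eqref{eq:grad} give, for all $t,\eta,K>0$,
\begin{equation}\label{eq:incr}
\PR_\pi\Big[\sup_{s\le t}|Y_\psi(s)-Y_\psi(0)|>\eta,\ \sup_{s\le t}\av{\psi'^2}(s)\le K\Big]\le4\exp\Big(-\frac{r\eta^2}{8Kt}\Big).
\end{equation}
We write $\|\cdot\|_*$ for the supremum norm on $[0,t_*]$, and $\omega_\psi$ for the modulus of continuity of the process $Y_\psi$ on this interval.

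\begin{proposition}\label{prop:tight}
Let $\psi$ be a profile. Let $\nu=\pi$, or assume \aS\ and let $\nu=\nu_y$. The following hold under $\PR_\nu$, locally uniformly in $y$.
\begin{enumerate}[(a)]
\item $\|Y-Y_\psi\|_*$ and $\|\av{\psi'^2}-\kappa_\psi\|_*$ collapse. Under the hypotheses of Lemma~\ref{lem:tail}, so does $\|\tY-Y_\psi\|_*$.
\item For all $\eta,A>0$ and all sufficiently small $\eps>0$, we have $\PR_\nu[\omega_\psi(\eps)>\eta]\le e^{-Ar}$.
\end{enumerate}
In particular, $Y$ is exponentially tight on a moderate scale and tight on the critical scale.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:trace}, Lemma~\ref{lem:energy} applies to $\nu$ with $K\le e^{Cr}$.

(a) Let $f$ be one of the three differences, and put $g=(2|f|/\eta-1)^+\wedge2$. Then $g>1$ exactly when $|f|>\eta$. By \eqref{eq:grad}, $b^2|\nabla f|^2$ is at most $C$ on $\{w\ge1/2\}$ and at most $Cn^2$ everywhere. Hence
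\[
\cE_1(g)\le C\pi(|f|>\eta/2)+Cn^2\pi(w<1/2).
\]
This is negligible by Lemmas~\ref{lem:static} and~\ref{lem:tail}, and we conclude by \eqref{eq:max}.

(b) Cover $[\eps,t_*]$ by intervals of length $\eps$, on each of which we allow an oscillation $c\eta$. Cover $(0,\eps]$ by the intervals $[2^{-k}\eps,2^{1-k}\eps]$, $k\ge1$, on which we allow an oscillation $c\eta2^{-k/4}$. We apply \eqref{eq:smooth} at the left endpoint of each interval, and then \eqref{eq:incr} with $K=\|\psi'\|_\infty^2$. With constants independent of $\eps$, this gives
\[
\PR_\nu[\omega_\psi(\eps)>\eta]\le Ce^{Cr}\Big(\eps^{-3/2}e^{-cr/\eps}+\sum_{k\ge1}(2^k/\eps)^{1/2}e^{-cr2^{k/2}/\eps}\Big).
\]
Since $r\ge1$, the right-hand side is at most $e^{-Ar}$ for small $\eps$.

The last assertion follows from (a), (b) and Lemma~\ref{lem:static}, which controls $Y_\psi(0)$.
\end{proof}

\subsection{A Hardy-type inequality and the upper bound}\label{sec:upper}

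In this section and the next, \aS\ holds and the scale is moderate.

\begin{proposition}\label{prop:hardy}
Let $\psi$ be a profile, let $V$ be continuous with compact support and $0\le V\le W$, and let $\eps,A>0$. For large $n$, every bounded $g\in\cF$ satisfies
\[
r\,\pi\big(V(Y_\psi)g^2\big)\le\cE(g)+\eps r\|g\|^2+e^{-Ar}\|g\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(\R\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{V\ge\eps\}$, and put $k=\chi\kappa F'/4$. Then
\begin{equation}\label{eq:k}
yk(y)\ge0,\qquad kF'-2k^2/\kappa=(2\chi-\chi^2)W\ge V-\eps .
\end{equation}
Let $y$ lie in the support of $\chi$, and set $a=k(y)b^{-3}$ and $\ell(z)=z-hz^2-\Lambda'(h)$. All estimates below are uniform in $y$.

\emph{Step 1: one spin.} Let $f\ge0$ be Lipschitz with compact support and $\rho_h(f^2)=1$, and let $H=\rho_h(f^2\log f^2)$. Since $\rho_h(\ell)=0$,
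\[
a\rho_h(\ell f^2)=2a\rho_h(\tau_hf')+a\rho_h\big(\ell(f-1)^2\big)\le\tfrac12\rho_h(f'^2)+2a^2\rho_h(\tau_h^2)+a\rho_h\big(\ell(f-1)^2\big).
\]
Because $ah\ge0$ and $|h|\ge c/b$, we have the one-sided bound
\[
a\ell(z)\le|a|\,(1+|z|-|h|z^2)\le Cb^{-3}(1+|z|\wedge b).
\]
Large spins thus contribute with the favorable sign, and for this reason no tail assumption is needed. Let $\theta\in(0,1)$ and $E=\{|z|>\theta b\}$. Jensen's inequality and the entropy inequality give
\[
\rho_h((f-1)^2)\le-2\log\rho_h(f)\le H,\qquad\rho_h(f^2\one_E)\le\theta H+e^{1/\theta}\rho_h(E).
\]
Using $(f-1)^2\le f^2+1$ on $E$, we obtain
\[
a\rho_h\big(\ell(f-1)^2\big)\le Cb^{-2}\big[(\theta+b^{-1})H+e^{1/\theta}\rho_h(E)\big].
\]
For fixed $\theta$ we have $\rho_h(E)=o(b^{-4})$, as $\mu_4<\infty$. Letting $\theta\to0$ slowly and using Lemma~\ref{lem:stein}, we find, uniformly in $f$,
\begin{equation}\label{eq:one}
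b^{-1}k(y)\,\rho_h(\ell f^2)\le\frac{b^2}2\rho_h(f'^2)+b^{-4}\Big(\frac{2k(y)^2}\kappa+o(1)\Big)+o(1)H .
\end{equation}

\emph{Step 2: tensorization.} Let $f\in C_c^\infty(\R^n)$ with $\nu_y(f^2)=1$, and let $f_j^2\rho_h$, with $f_j\ge0$, be the marginals of $f^2\nu_y$. Cauchy-Schwarz gives $\rho_h(f_j'^2)\le\nu_y((\partial_jf)^2)$. Since $\nu_y$ is a product measure, the relative entropies of the marginals sum to at most $\Ent_{\nu_y}(f^2)$. We sum \eqref{eq:one} over $j$. By homogeneity, every $f\in C_c^\infty(\R^n)$ then satisfies
\begin{equation}\label{eq:many}
\frac{k(y)}b\,\nu_y\Big(f^2\sum_j\ell(z_j)\Big)\le\frac{b^2}2\nu_y(|\nabla f|^2)+r\Big(\frac{2k(y)^2}\kappa+o(1)\Big)\nu_y(f^2)+o(1)\Ent_{\nu_y}(f^2),
\end{equation}
where $\Ent_{\nu_y}(f^2)=\nu_y\big(f^2\log(f^2/\nu_y(f^2))\big)$. By Jensen's inequality and $\log x\le Ar+e^{-Ar}x$,
\[
\Ent_{\nu_y}(f^2)\le2\nu_y(f^2)\log\frac{\nu_y(f^4)^{1/2}}{\nu_y(f^2)}\le2Ar\,\nu_y(f^2)+2e^{-Ar}\nu_y(f^4)^{1/2}.
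\]

\emph{Step 3: integration over the field.} By cut-off and mollification we may assume $g\in C_c^\infty(\R^n)$. Take $f=g\sqrt w$. Then $\nu_y(f^4)\le2\|g\|_\infty^4$ and, by \eqref{eq:grad},
\[
|\nabla f|^2\le w\Big((1+\eps)|\nabla g|^2+\frac{C_\eps\,g^2}{nw^2}\Big).
\]
Integrate \eqref{eq:many} against $p_n(y)\dd y$ over the support of $\chi$. By \eqref{eq:HS} and Lemma~\ref{lem:static}(a),
\[
\hat\pi\Big(g^2\Big[\frac{k(y)}b\sum_j\ell(z_j)-\frac{2rk(y)^2}\kappa\Big]\Big)\le(1+\eps)\cE(g)+o(r)\|g\|^2+Ce^{-Ar}\|g\|_\infty^2 .
\]
Now $\sum_j\ell(z_j)=(T+1)(m-h)+h-n\Lambda'(h)$. Gaussian integration by parts gives
\[
\hat\pi\big(b^{-1}k(y)(T+1)(m-h)\,\big|\,z\big)=-\hat\pi(k'(y)\,|\,z)=O(1)=o(r),
\]
and $b^{-1}(h-n\Lambda'(h))=r(F'(y)+o(1))$ by \eqref{eq:Lambda}. In view of \eqref{eq:k}, the left-hand side above is at least $r\hat\pi(V(y)g^2)-2\eps r\|g\|^2$. By Lemma~\ref{lem:static}(c), replacing $V(y)$ with $V(Y_\psi)$ costs at most $\eps r\|g\|^2+e^{-Ar}\|g\|_\infty^2$. Finally we divide by $1+\eps$. As $V$ is bounded and $\eps,A$ are arbitrary, the claim follows.
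\end{proof}

We combine this inequality with the exponential weights of Davies \cite{Dav87}.

\begin{proposition}\label{prop:upper}
For every $\gamma\in C([0,t_*])$,
\begin{align*}
\lim_{\eta\downarrow0}\limsup_n\sup_{|y-\gamma(0)|\le2\eta}r^{-1}\log\PR_{\nu_y}[\|Y-\gamma\|_*\le\eta]&\le-J(\gamma),\\
\lim_{\eta\downarrow0}\limsup_n\,r^{-1}\log\PR_\pi[\|Y-\gamma\|_*\le\eta]&\le-F(\gamma(0))-J(\gamma).
\end{align*}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tight}(a) we may replace $Y$ with $Y_\psi$, for any profile $\psi$. Fix $R>\|\gamma\|_*+1$, put $\bar Y=(-R)\vee Y_\psi\wedge R$, and take $V$ as in Proposition~\ref{prop:hardy} with $V=W$ on $[-R,R]$. For $\lambda\in\R$, $t\le t_*$ and bounded $g$ define
\[
Q_t^\lambda g(z)=\E_z\Big[\exp\Big(r\lambda\big(\bar Y(t)-\bar Y(0)\big)+r\int_0^tV(Y_\psi(s))\dd s\Big)g(Z(t))\Big].
\]
Then $u_t=Q_t^\lambda g$ satisfies $\|u_t\|_\infty\le e^{Cr}\|g\|_\infty$. By the Feynman-Kac formula, $Q_t^\lambda$ is the self-adjoint semigroup of $G+rV(Y_\psi)$ conjugated by $e^{r\lambda\bar Y}$. So for $t>0$ we have $u_t\in\cF$ and, by \eqref{eq:grad},
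\begin{align*}
\frac12\frac{\dd}{\dd t}\|u_t\|^2&=-\cE\big(e^{-r\lambda\bar Y}u_t,e^{r\lambda\bar Y}u_t\big)+r\pi(V(Y_\psi)u_t^2)\\
&\le-\cE(u_t)+r\pi(V(Y_\psi)u_t^2)+\frac{r\lambda^2}2\pi\big(\av{\psi'^2}u_t^2\big).
\end{align*}
Proposition~\ref{prop:hardy}, Lemma~\ref{lem:static}(c) and Gronwall's lemma give, for all $\eps,A>0$ and large $n$,
\begin{equation}\label{eq:Q}
\|Q_t^\lambda g\|\le e^{rt(\lambda^2\kappa_\psi/2+\eps)}\|g\|+e^{-Ar}\|g\|_\infty .
\end{equation}

Let $0<t_0<\dots<t_N=t_*$, $s_i=t_i-t_{i-1}$, $\gamma_i=\gamma(t_i)-\gamma(t_{i-1})$ and $\lambda_i=\gamma_i/(\kappa_\psi s_i)$. Let $\eta<1$, and let $g$ be the indicator function of $\{|Y_\psi-\gamma(t_*)|\le\eta\}$. By the Markov property,
\[
\PR_{\nu_y}[\|Y_\psi-\gamma\|_*\le\eta]\le\exp\Big(-r\Big[\sum_i\lambda_i\gamma_i+\int_{t_0}^{t_*}W(\gamma)\dd t-C\eta\Big]\Big)\,\nu_y\big(P_{t_0}Q_{s_1}^{\lambda_1}\cdots Q_{s_N}^{\lambda_N}g\big).
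\]
We bound the last factor by Proposition~\ref{prop:trace}, \eqref{eq:smooth} and \eqref{eq:Q}. Lemma~\ref{lem:static} gives $\|g\|^2\le e^{-r(F(\gamma(t_*))-C\eta)}$. Hence the first limit in the statement is at most
\[
\frac{F(\gamma(0))-F(\gamma(t_*))}2-\sum_i\frac{\gamma_i^2}{2\kappa_\psi s_i}-\int_{t_0}^{t_*}W(\gamma)\dd t .
\]
Let $\kappa_\psi\to\kappa$, refine the partition and let $t_0\to0$. By \eqref{eq:J}, the infimum of these bounds is $-J(\gamma)$.

Under $\PR_\pi$ we keep the constraint $|Y_\psi(0)-\gamma(0)|\le\eta$ and use Cauchy-Schwarz in place of \eqref{eq:smooth}. This replaces $K_n(y)$ by $e^{-r(F(\gamma(0))/2-C\eta)}$ and gives the second bound.
\end{proof}

\subsection{Transport of product measures and the lower bound}\label{sec:lower}

Fix a profile $\psi$, smooth functions $\gamma,\lambda$ on $[0,t_*]$, and a sequence $y_n\to\gamma(0)$. Put $\gamma_n=\gamma+y_n-\gamma(0)$. For $\delta\in(0,1)$, let $\zeta$ be a smooth even probability density, supported in $[-\delta,\delta]$ and non-increasing on $\R^+$, with $\int\zeta'^2/\zeta<\infty$. Define
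\[
\hat q_t(\dd y,\dd z)=\zeta(y-\gamma_n(t))\,\dd y\,\rho_{h,a}^{\otimes n}(\dd z),\qquad a=\lambda(t)b^{-3}.
\]
Let $q_t=f_t\pi$ be the law of $z$ under $\hat q_t$. Explicitly,
\[
f_t(z)=C_n\int\zeta(y-\gamma_n(t))\exp\Big(an\av\psi-n\Lambda(h,a)+\frac{h^2}2-\frac{T+1}2(h-m)^2\Big)\dd y .
\]
For fixed $n$, this shows that $f_t$, $\nabla f_t$ and the first two time derivatives of $f_t$ are bounded. Finally, for $x\in\R$, let
\[
v^0(t,y,x)=\dot\gamma(t)\tau(x)+\frac{\lambda(t)}2\psi'(x)+\frac{F'(y)-\lambda(t)}{2\sigma^2}.
\]

\begin{lemma}\label{lem:flow}
There is a vector field $v=(v_j(t,y,z))_{j\le n}$ such that, for all $g\in\cF$,
\begin{equation}\label{eq:flow}
\pi(g\,\partial_tf_t)+\cE(f_t,g)=b^{-1}\hat q_t(v\cdot\nabla g),
\end{equation}
and $\sup_{t\le t_*}\hat q_t\big(n^{-1}\sum_j|v_j-v^0(t,y,z_j)|^2\big)\to0$.
\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty(\R^n)$. The left-hand side of \eqref{eq:flow} is then $\partial_tq_t(g)-q_t(Gg)$. The change of variable $y\mapsto y-\gamma_n(t)$ and \eqref{eq:deriv} give the first of the following identities, and integration by parts in $z$ gives the second:
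\begin{align*}
\partial_tq_t(g)&=b^{-1}\hat q_t\Big(\sum_j\big[\dot\gamma\,\tau_{h,a}(z_j)+b^{-2}\dot\lambda\,\tilde\tau_{h,a}(z_j)\big]\partial_jg\Big),\\
q_t(Gg)&=\frac{b^2}2\hat q_t\Big(\sum_j\big[(m-h)\big(1-(m+h)z_j\big)-a\psi'(z_j)\big]\partial_jg\Big).
\end{align*}
The fluctuations of $m-h$ are too large to be estimated directly, so we integrate by parts in $h$. The logarithmic derivative in $h$ of the density of $\hat q_t$ is $(T+1)(m-h)-nb^{-3}\beta$, where
\[
\beta=\beta(t,y)=b^3\partial_h\Lambda(h,a)-\frac1r\,\frac{\zeta'}\zeta(y-\gamma_n(t))-\frac{b^3h}n .
\]
Consequently
\[
(T+1)\,\hat q_t\big((m-h)(1-(m+h)z_j)\,\big|\,z\big)=\hat q_t\big(nb^{-3}\beta\,(1-(m+h)z_j)+z_j\,\big|\,z\big).
\]
This proves \eqref{eq:flow} with
\[
v_j=\dot\gamma\,\tau_{h,a}(z_j)+b^{-2}\dot\lambda\,\tilde\tau_{h,a}(z_j)+\frac\lambda2\psi'(z_j)-\frac{\beta}{2\sigma^2w^2}+\frac{\beta(m+h)-b^3/n}{2\sigma^2w^2}\,z_j .
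\]
Lemma~\ref{lem:stein} handles the first two terms. Next, $\partial_a\partial_h\Lambda=\Cov_{\rho_{h,a}}(z-hz^2,\psi)\to\rho(z\psi)=1$ as $(h,a)\to0$. With \eqref{eq:Lambda} and $r\to\infty$, this shows that $\beta-(\lambda-F'(y))\to0$ in $L^2(\hat q_t)$. To conclude, we condition on $y$ and apply \eqref{eq:lln}, using $\av{z^2}\le\sigma^2w^2$ for the last term. All the estimates are uniform in $t$.
\end{proof}

We now differentiate the logarithm of a solution of the backward equation along $q_t$. This device goes back to Nash \cite{Nas58}.

\begin{proposition}\label{prop:lower}
For all $\gamma\in C([0,t_*])$, $y_n\to\gamma(0)$ and $\eta>0$,
\[
\liminf_nr^{-1}\log\PR_{\nu_{y_n}}[\|Y-\gamma\|_*\le4\eta]\ge-J(\gamma).
\]
\end{proposition}

\begin{proof}
The action $J$ is continuous on $H^1([0,t_*])$ and infinite elsewhere, so we may assume that $\gamma$ is smooth and constant near $0$. Let $\theta\in(0,1)$. Choose $\lambda$ vanishing near $0$ and close to $F'(\gamma)$ in $L^2([0,t_*])$, and choose $\psi$ with $\psi'$ close to $\kappa\tau$ in $L^2(\rho)$. Then $v^0(t,\gamma(t),\cdot)$ is close to $(\dot\gamma+\frac\kappa2F'(\gamma))\tau$ in $L^2(\dd t\otimes\rho)$. By Lemma~\ref{lem:flow} we can arrange that, for every small $\delta<\eta$ and large $n$,
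\begin{equation}\label{eq:cost}
\frac1{2b^4}\int_0^{t_*}\hat q_t(|v|^2)\,\dd t\le r(J(\gamma)+\theta).
\end{equation}
Let $A=J(\gamma)+4$. Choose $\eps=t_*/N$, independent of $\delta$, so small that $\dot\gamma=\lambda=0$ on $[0,\eps]$, that $\gamma$ oscillates by at most $\eta$ on intervals of length $\eps$, and that Proposition~\ref{prop:tight}(b) applies. With $t_i=i\eps$, $1\le i\le N$, set
\[
g_i=\exp\big(-Ar\one\{|Y_\psi-\gamma(t_i)|>\eta\}\big),\qquad u_t(z)=\E_z\prod_{i:\,t_i>t}g_i(Z(t_i-t)),\qquad U_t=\log u_t .
\]
Then $-NAr\le U_t\le0$, $U_{t_*}=0$ and $U_{t_i-}=U_{t_i}+\log g_i$. For every $s\in(0,\eps)$, the choice of $\eps$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\PR_{\nu_{y_n}}[\|Y_\psi-\gamma\|_*\le3\eta]\ge\nu_{y_n}(u_s)-2e^{-Ar}\ge e^{\nu_{y_n}(U_s)}-2e^{-Ar}.
\end{equation}

Between the times $t_i$ we have $\partial_tu_t=-Gu_t$ in $L^2(\pi)$. As $u_t$ is bounded away from zero, $U_t$ and $f_t/u_t$ belong to $\cF$. By \eqref{eq:flow},
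\begin{equation}\label{eq:nash}
\frac{\dd}{\dd t}q_t(U_t)=\pi(U_t\,\partial_tf_t)+\cE(u_t,f_t/u_t)=b^{-1}\hat q_t(v\cdot\nabla U_t)-\frac{b^2}2q_t(|\nabla U_t|^2).
\end{equation}
The right-hand side is at most $\hat q_t(|v|^2)/(2b^4)$. Given $y$, the variable $Y_\psi$ has mean $y+o(1)$ and variance $O(b^2/n)$ under $\hat q_t$. Since $\delta<\eta$, it follows that $q_{t_i}(\log g_i)=o(r)$. Integrating \eqref{eq:nash} and using \eqref{eq:cost}, we get
\begin{equation}\label{eq:qU}
q_0(U_s)=q_s(U_s)\ge-r(J(\gamma)+2\theta)\qquad\text{for all }s\in(0,\eps).
\end{equation}

It remains to pass from $q_0=\int\zeta(y-y_n)\nu_y\,\dd y$ to $\nu_{y_n}$. The right-hand side of \eqref{eq:nash} is also at most $b^{-4}\hat q_t(|v|^2)-\frac{b^2}4q_t(|\nabla U_t|^2)$. Integrating over $(0,\eps)$ and using $|U_t|\le NAr$, we find $s=s_n\in(0,\eps)$ with $b^2q_0(|\nabla U_s|^2)\le Cr$, where $C$ does not depend on $\delta$. Since $\int_{|x|}^\delta\zeta\le\delta\zeta(x)$, the bound \eqref{eq:crude} gives
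\[
|q_0(U_s)-\nu_{y_n}(U_s)|\le\delta\int\zeta(y-y_n)\,|\bar U_s'(y)|\,\dd y\le C\delta r .
\]
Take $\delta$ so small that $C\delta\le\theta$. Then \eqref{eq:jensen}, \eqref{eq:qU} and Proposition~\ref{prop:tight}(a) show that the lower limit is at least $-J(\gamma)-3\theta$. Let $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mdp}}

(a) Suppose first that the initial law is a mixture of the measures $\nu_y$. The mixing law is exponentially tight, because it satisfies an LDP on $\R$ with good rate function. By Proposition~\ref{prop:tight}, the process $Y$ is exponentially tight in $C([0,t_*])$, and $Y(0)-y$ collapses. Proposition~\ref{prop:lower} holds along every sequence $y_n\to\gamma(0)$, so a diagonal argument gives
\begin{equation}\label{eq:unif}
\lim_{\delta\downarrow0}\liminf_n\inf_{|y-\gamma(0)|\le\delta}r^{-1}\log\PR_{\nu_y}[\|Y-\gamma\|_*\le\eta]\ge-J(\gamma)\qquad\text{for all }\eta>0 .
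\end{equation}
Integrating \eqref{eq:unif} and the first bound of Proposition~\ref{prop:upper} against the mixing law, we obtain
\[
\lim_{\eta\downarrow0}\liminf_nr^{-1}\log\PR[\|Y-\gamma\|_*\le\eta]=\lim_{\eta\downarrow0}\limsup_nr^{-1}\log\PR[\|Y-\gamma\|_*\le\eta]=-I_0(\sigma^2\gamma(0))-J(\gamma).
\]
The same holds for the initial law $\pi$. There the upper bound is part of Proposition~\ref{prop:upper}. The lower bound follows from \eqref{eq:unif} and Lemma~\ref{lem:static}(b), since \eqref{eq:wsmall} and \eqref{eq:HS} give, for any event $E$,
\[
\PR_\pi[E]\ge\frac12\int_{|y-\gamma(0)|\le\delta}p_n(y)\big(\PR_{\nu_y}[E]-e^{-cn}\big)\dd y .
\]
Matching local bounds and exponential tightness imply the LDP in $C([0,t_*])$ with a good rate function \cite[Thm.~4.1.11 and Lem.~1.2.18]{DZ}. The projective limit over $t_*$ \cite[Thm.~4.6.1]{DZ} gives the LDP on $C_\R(\R^+)$. The substitution $x=\sigma^2y$, with $D=\sigma^4\kappa$, turns the rate function into \eqref{eq:rate}.

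(b) Under \aT, Proposition~\ref{prop:tight}(a) shows that $\xi_n$ and $\hat\xi_n$ are exponentially equivalent, so they satisfy the same LDP. Conversely, suppose that $\xi_n$ satisfies the LDP for the initial law $\rho^{\otimes n}$. Here $I_0(x)=\infty$ for $x\neq0$, so $\PR[\xi_n(0)\ge1]$ is negligible. By independence and symmetry,
\[
\PR[\xi_n(0)\ge1]\ge\PR[X_n^1(0)>n/b]\;\PR\Big[\sum_{j\ge2}X_n^j(0)\ge0\Big]\ge\tfrac14\,\rho(|z|>n/b).
\]
This gives \aT.

(c) If \aS\ fails, then $\inf_\psi\kappa_\psi=0$. Proposition~\ref{prop:tight}(a) with $\nu=\pi$, and \eqref{eq:incr} with $K=2\kappa_\psi$, yield
\[
\limsup_nr^{-1}\log\PR_\pi[\|Y-Y(0)\|_*>3\eta]\le-\frac{\eta^2}{16\kappa_\psi t_*}.
\]
Let $\kappa_\psi\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Here $r=1$, and the initial law is $\nu_0$ or $\pi$. By Proposition~\ref{prop:tight}, $Y$ is tight and $\|\tY-Y\|_*\to0$ in probability. The law of $Y(0)$ converges to $\delta_0$ or to $p(y)\dd y$, respectively. The martingale problem for
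\[
G_\infty f=\frac\kappa2(f''-F'f'),\qquad f\in C_c^\infty(\R),
\]
is well posed, and it corresponds to \eqref{eq:critical} through $x=\sigma^2y$. We show that every limit point of $Y$ solves it. The argument is the usual one for convergence of Dirichlet forms \cite{Mos94}.

Fix $f\in C_c^\infty(\R)$ and put
\[
g=f-G_\infty f,\qquad u_n=\int_0^\infty e^{-t}P_t[g(Y)]\,\dd t,\qquad e_f=\int\Big(f^2+\frac\kappa2f'^2\Big)p\,\dd y=\int fg\,p\,\dd y .
\]
Note that $\|u_n\|_\infty\le\|g\|_\infty$. By Lemma~\ref{lem:static}, \eqref{eq:lln} and an integration by parts,
\[
\cE_1(u_n)=\pi(g(Y)u_n)=\int g\,\bar u_n\,p\,\dd y+o(1)=\int\Big(f\bar u_n+\frac\kappa2f'\bar u_n'\Big)p\,\dd y+o(1).
\]
By Cauchy-Schwarz and \eqref{eq:trace}, the last integral is at most $(1+o(1))(e_f\,\cE_1(u_n))^{1/2}$. Hence $\limsup_n\cE_1(u_n)\le e_f$. For every profile, Lemma~\ref{lem:static} and \eqref{eq:grad} also give
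\[
\pi\big(g(Y)f(Y_\psi)\big)\to e_f,\qquad\cE_1(f(Y_\psi))\to e_f+\frac{\kappa_\psi-\kappa}2\int f'^2p\,\dd y .
\]
Therefore
\[
\cE_1(u_n-f(Y_\psi))=\cE_1(u_n)-2\pi\big(g(Y)f(Y_\psi)\big)+\cE_1(f(Y_\psi))\le\tfrac12\|f'\|_\infty^2(\kappa_\psi-\kappa)+o(1).
\]
Since $\|f(Y)-f(Y_\psi)\|\to0$ and $\kappa_\psi-\kappa$ is arbitrarily small, we conclude that $\|u_n-f(Y)\|\to0$. By Proposition~\ref{prop:trace} and \eqref{eq:smooth}, $\E|u_n(Z(t))-f(Y(t))|\to0$ for every $t>0$.

The process $u_n(Z(t))-\int_0^t[u_n(Z(s))-g(Y(s))]\dd s$ is a martingale, bounded on $[0,t_*]$ uniformly in $n$. Thus, for any limit point $Y_\infty$, the process $f(Y_\infty(t))-\int_0^tG_\infty f(Y_\infty(s))\dd s$ has the martingale property between any two positive times. By continuity this extends to time $0$.\qed

\subsection{Proof of Theorem~\ref{thm:init}}

In both cases we check the hypothesis of Lemma~\ref{lem:approx}. Fix $R>0$ and $\eta\in(0,1/2)$, and let $t_R$ be as in that lemma.

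\paragraph{Case (i).} Call a probability \emph{small} if it is at most $Ce^{-cn/b^2}$. Since $\PR_{f_n\pi}[E]\le\|f_n\|\,\PR_\pi[E]^{1/2}$, it suffices to show that the exceptional event in Lemma~\ref{lem:approx} has small probability under $\PR_\pi$.

From $(\tau\rho)'=-z\rho$ we get $\tau\rho\le C\exp(-z^2/(2\|\tau\|_\infty))$, so $\rho$ has sub-Gaussian tails. Define $\psi$ and $\chi$ by $\psi'=\kappa\tau$, $\chi'=z\tau$ and $\psi(0)=\chi(0)=0$. Then $\rho(z\psi)=1$, and we again write $Y_\psi=b\av\psi$. Using $(\tau\rho)'=-z\rho$ and $\av z=m(\av{z^2}+1/n)$, we compute
\begin{align*}
GY_\psi&=\frac\kappa2\Big[b^2Y\av{\tau-z^2}-Y^2b\av{z\tau}-\frac{b^2}nY\Big],\\
G\av\chi&=\frac12\Big[b^2\av{\tau-z^2}+Yb\av{z\tau}-Y^2\av{z^2\tau}\Big].
\end{align*}
Eliminating the diverging term gives
\begin{equation}\label{eq:corrector}
GY_\psi=\kappa Y\,G\av\chi-\kappa Y^2b\av{z\tau}+\frac\kappa2Y^3\av{z^2\tau}-\frac{\kappa b^2}{2n}Y .
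\end{equation}
Let $\Delta_0=|w-1|+|Y_\psi-\tY|$ and
\[
\Delta=\Delta_0+\Big|b\av{z\tau}-\frac{\mu_4}3\tY\Big|+\Big|\av{z^2\tau}-\frac{\mu_4}3\Big|+|\kappa\av{\tau^2}-1| .
\]
We claim that $\pi(|\tY|\le R+1,\ \Delta>\eta/2)$ is small. By Lemma~\ref{lem:static}(a) and \eqref{eq:Yy} we may assume $w\ge1/2$ and $|Y-y|\le1$, so that $|y|\le4R+5$. By \eqref{eq:transfer} we may then work under $\nu_y$. All the functions averaged in $\Delta$ are $O(1+z^2)$. The claim therefore follows from Bernstein's inequality, \eqref{eq:odd} and $\rho(z^2\tau)=\mu_4/3$.

Both $b|\nabla\Delta_0|$ and $b|\nabla\tY|$ are bounded. Applying \eqref{eq:max} to a product of cut-offs of $\Delta_0$ and $\tY$, we see that, outside an event of small probability, $\Delta_0(t)\le\eta$ whenever $t\le t_*$ and $|\tY(t)|\le R$. On $\{|\tY|\le R,\ \Delta_0\le\eta\}$ we have $\Delta\le Cb$. By stationarity and Markov's inequality, we also have $\int_0^{t_R}\Delta\,\dd t\le(t_*+1)\eta$ outside an event of small probability. On the same set of configurations, \eqref{eq:corrector} gives
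\[
\Big|GY_\psi-\kappa Y\,G\av\chi+\frac\kappa2F'(\tY)\Big|+\big|rb^2|\nabla Y_\psi|^2-\kappa\big|\le C\Delta+o(1),
\]
with $C$ independent of $\eta$.

It remains to control $\int_0^tY\,G\av\chi\,\dd s$. Let $f$ be the product of $Y$ with a smooth cut-off in $(\tY,w)$, equal to $1$ on $[-R,R]\times[\frac12,2]$ and supported in $[-R-1,R+1]\times[\frac14,4]$. By \eqref{eq:grad},
\[
b^2f^2|\nabla\av\chi|^2\le Cb^2/n,\qquad b^2|\nabla f\cdot\nabla\av\chi|\le Cb^3/n\to0 .
\]
Lemma~\ref{lem:LZ} shows that $\sup_{t\le t_*}|\int_0^tf\,G\av\chi\,\dd s|\le\eta$ outside an event of small probability. As $\eta$ is arbitrary, Lemma~\ref{lem:approx} applies, with $M$ the martingale part of $Y_\psi$.

\paragraph{Case (ii).} Now $\kappa=\sigma^{-4}$ and $\frac\kappa2F'(y)=y^3/2$. Put $v=T/(n\sigma^2)$ and $\Theta=\tY/\sqrt v$. The function $\theta=S/\sqrt{nT}=\sigma\Theta/b$ satisfies
\[
z\cdot\nabla\theta=0,\qquad\sum_j\partial_j\theta=\sqrt{n/T}\,(1-\theta^2),\qquad\sum_j\partial_j^2\theta=-\frac{(n-1)\theta}T,\qquad|\nabla\theta|^2=\frac{1-\theta^2}T .
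\]
It follows that
\begin{align}
Gv&=\frac{b^2}{\sigma^2}\Big(1-v+\frac{m^2}n\Big),&b^2|\nabla v|^2&=\frac{4b^2v}{n\sigma^2},\label{eq:v}\\
G\Theta&=-\frac{\Theta^3}{2w^2}+\frac{b^2(T+1-n)}{2T(T+1)}\,\Theta,&rb^2|\nabla\Theta|^2&=\frac\kappa v\Big(1-\frac{\sigma^2\Theta^2}{b^2}\Big).\label{eq:Theta}
\end{align}
While $\eta/2\le|v-1|\le\eta$, the drift of $v$ points towards $1$. For $|v-1|$ to cross this range, the martingale part of $v$ must therefore oscillate by $\eta/2$. Its bracket is $O(b^2/n)$ until $|v-1|$ reaches $\eta$, so such an oscillation has negligible probability. Since $v(0)-1$ collapses, so does $\|v-1\|_*$. By \eqref{eq:Theta}, Lemma~\ref{lem:approx} applies, with $M$ the martingale part of $\Theta$, stopped when $|v-1|\ge1/2$.\qed

\begin{remark}\label{rem:layer}
Let $\rho$ be Gaussian, and start from a configuration with $\xi_n(0)=x\ne0$ and $v(0)=v_0\in(0,\infty)\setminus\{1\}$. By \eqref{eq:v}, $v(t)\to1$ in probability for every $t>0$, and with high probability $v$ stays in a compact subset of $(0,\infty)$. By \eqref{eq:Theta}, $\Theta$ then has locally bounded drift and vanishing noise. So $\xi_n=\sigma^2\Theta\sqrt v$ moves from $x$ to $x/\sqrt{v_0}$ in a vanishing time, and it is not tight in $C_\R(\R^+)$. The hypothesis on $T_n(0)$ in (ii) therefore cannot be omitted.
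\end{remark}

\appendix
\section{Appendix: tools for reversible diffusions}\label{app}

We keep the notation of Section~\ref{sec:proof}. The measure $\pi$ has a positive $C^2$ density and $Z$ does not explode. Hence $C_c^\infty(\R^n)$ is dense in $\cF$, and $Z$ is the diffusion associated with the regular Dirichlet form $(\cE,\cF)$. The first lemma recalls two properties of measures of finite energy \cite[Sects.~2.2 and~5.1]{FOT}.

\begin{lemma}\label{lem:energy}
Let $\nu\ll\pi$ be a probability measure with $|\nu(g)|\le K\cE_1(g)^{1/2}$ for all $g\in\cF$. Then
\begin{align}
\PR_\nu\Big[\sup_{t\le t_*}|g(Z(t))|>1\Big]&\le e^{t_*}K\,\cE_1(g)^{1/2}&&\text{for continuous }g\in\cF,\label{eq:max}\\
|\nu(P_tg)|&\le K(1+1/t)^{1/2}\|g\|&&\text{for }g\in L^2(\pi),\ t>0.\label{eq:smooth}
\end{align}
In particular, $\PR_\nu[Z(t+\cdot)\in E]\le K(1+1/t)^{1/2}\,\PR_\pi[Z\in E]^{1/2}$ for every measurable set of paths $E$.
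\end{lemma}

\begin{proof}
Let $\varsigma$ be the hitting time of the open set $\{|g|>1\}$. The equilibrium potential $u(z)=\E_ze^{-\varsigma}$ minimizes $\cE_1$ among the functions that are at least $1$ on this set \cite[Sects.~2.1 and~4.2]{FOT}. So $\cE_1(u)\le\cE_1(g)$, and $\PR_\nu[\varsigma\le t_*]\le e^{t_*}\nu(u)$ gives \eqref{eq:max}. The spectral theorem gives $\cE_1(P_tg)\le(1+1/t)\|g\|^2$, and hence \eqref{eq:smooth}. For the last statement take $g(z)=\PR_z[Z\in E]$.
\end{proof}

The second lemma is the forward-backward decomposition of Lyons and Zheng \cite{LyZh88}; see also \cite[Sect.~5.7]{FOT}. We use it together with the bound $\PR[\sup_{s\le t}|N(s)|\ge\eta,\ [N]_t\le a]\le2e^{-\eta^2/(2a)}$, valid for continuous local martingales started at $0$.

\begin{lemma}\label{lem:LZ}
Let $f,g\in C^2(\R^n)$ and $t>0$. Let $N=\int_0^\cdot f\,\dd M^g$, where $M^g$ is the martingale part of $g(Z)$, so that $[N]_s=b^2\int_0^sf^2|\nabla g|^2$. Let $\widetilde N$ be the same functional of the reversed path $Z(t-\cdot)$, which under $\PR_\pi$ has the same law as $Z$. Then, $\PR_\pi$-almost surely, for $s\le t$,
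\[
\int_0^s\big(2f\,Gg+b^2\nabla f\cdot\nabla g\big)(Z(u))\,\dd u=-N(s)-\widetilde N(t)+\widetilde N(t-s).
\]
For $f=1$ this gives $g(Z(s))-g(Z(0))=\frac12\big(N(s)-\widetilde N(t)+\widetilde N(t-s)\big)$.
\end{lemma}

\begin{proof}
Consider the It\^o integral $\int f\,\dd g$ along the path on $[0,s]$, and along the reversed path on $[t-s,t]$. By It\^o's formula these equal $\int_0^sfGg+N(s)$ and $\int_0^sfGg+\widetilde N(t)-\widetilde N(t-s)$. Adding their Riemann sums shows that their sum is $-[f(Z),g(Z)]_s$.
\end{proof}

The last lemma is a perturbed form of the Freidlin-Wentzell theorem.

\begin{lemma}\label{lem:approx}
Assume \aS. Let the scale be moderate, and let $\xi_n(0)$ satisfy the LDP with speed $r$ and good rate function $I_0$. Put $t_R=t_*\wedge\inf\{t:|\tY(t)|\ge R\}$. Suppose that there are continuous local martingales $M=M_n$, started at $0$, such that
\[
\sup_{t\le t_R}\Big(\Big|\tY(t)-\tY(0)+\frac\kappa2\int_0^tF'(\tY(s))\dd s-M(t)\Big|+\big|r[M]_t-\kappa t\big|\Big)
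\]
collapses for all $R,t_*>0$. Then $\xi_n$ satisfies the LDP on $C_\R(\R^+)$ with speed $r$ and good rate function \eqref{eq:rate}.
\end{lemma}

\begin{proof}
On an extension of the probability space, $M(t)=\sqrt{\kappa/r}\,B(r[M]_t/\kappa)$ for a Brownian motion $B$ independent of $Z(0)$. Let $Y^*$ solve
\[
Y^*(t)=\tY(0)-\frac\kappa2\int_0^tF'(Y^*(s))\dd s+\sqrt{\kappa/r}\,B(t).
\]
The solution depends continuously on the initial value and the driving path. By Schilder's theorem and the contraction principle, $\sigma^2Y^*$ satisfies the required LDP. Since $\sqrt{\kappa/r}\,B$ is exponentially tight, $\sup_{t\le t_R}|M(t)-\sqrt{\kappa/r}\,B(t)|$ collapses.

Let $\eta\in(0,1)$. On $\{\|Y^*\|_*\le R-1\}$, Gronwall's lemma gives $\sup_{t\le t_R}|\tY(t)-Y^*(t)|\le\eta$ outside an event of negligible probability, and this forces $t_R=t_*$. Letting $R\to\infty$, we see that $\tY$ and $Y^*$ are exponentially equivalent. They therefore satisfy the same LDP \cite[Thm.~4.2.13]{DZ}.
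\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.}, 59:381--384, 1987.
\bibitem{BaBo19} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 276:2582--2588, 2019.
\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. arXiv:2503.24372, 2025.
\bibitem{BuWu17} A.~Budhiraja and R.~Wu. Moderate deviation principles for weakly interacting particle systems. \emph{Probab. Theory Related Fields}, 168:721--771, 2017.
\bibitem{CeGo16} R.~Cerf and M.~Gorny. A Curie-Weiss model of self-organized criticality. \emph{Ann. Probab.}, 44:444--478, 2016.
\bibitem{CGK} F.~Collet, M.~Gorny, and R.~C. Kraaij. Path-space moderate deviations for a Curie-Weiss model of self-organized criticality. arXiv:1801.08840, 2018.
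\bibitem{CoKr17} F.~Collet and R.~C. Kraaij. Dynamical moderate deviations for the Curie-Weiss model. \emph{Stochastic Process. Appl.}, 127:2900--2925, 2017.
\bibitem{CoKr18} F.~Collet and R.~C. Kraaij. Path-space moderate deviation principles for the random field Curie-Weiss model. \emph{Electron. J. Probab.}, 23, 2018.
\bibitem{Dav87} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109:319--333, 1987.
\bibitem{Daw83} D.~A. Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \emph{J. Stat. Phys.}, 31:29--85, 1983.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.
\bibitem{EiLo03} P.~Eichelsbacher and M.~L\"owe. Moderate deviations for i.i.d. random variables. \emph{ESAIM Probab. Stat.}, 7:209--218, 2003.
\bibitem{ElNe78} R.~S. Ellis and C.~M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete}, 44:117--139, 1978.
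\bibitem{FeKu06} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.
\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, second edition, 2011.
\bibitem{Gor17} M.~Gorny. A dynamical Curie-Weiss model of SOC: the Gaussian case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:658--678, 2017.
\bibitem{GoVa15} M.~Gorny and S.~R.~S. Varadhan. Fluctuations of the self-normalized sum in the Curie-Weiss model of SOC. \emph{J. Stat. Phys.}, 160:513--518, 2015.
\bibitem{KiVa86} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19, 1986.
\bibitem{Led92} M.~Ledoux. Sur les d\'eviations mod\'er\'ees des sommes de variables al\'eatoires vectorielles ind\'ependantes de m\^eme loi. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 28:267--280, 1992.
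\bibitem{LyZh88} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271, 1988.
\bibitem{MPR} A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger. On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion. \emph{Potential Anal.}, 41:1293--1327, 2014.
\bibitem{Mos94} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.}, 123:368--421, 1994.
\bibitem{Nas58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.
\bibitem{Sha97} Q.-M. Shao. Self-normalized large deviations. \emph{Ann. Probab.}, 25:285--328, 1997.
\end{thebibliography}

\end{document}
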